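# Shape and width of the Brillouin line in harmonic chains with arbitrary elastic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-wavelength Brillouin line of a harmonic chain with independent random springs, with no assumption on their distribution. Whenever the line is sharp it is a Lorentzian, whose width is the variance of the amplitude transmitted by one spring. It is sharp exactly when the compliances obey a law of large numbers, and the broadening is proportional to $Q^2$ exactly when their variance is finite. For springs bounded away from zero, we also prove that the low-frequency tail has a universal dip, of relative depth $1/7$, at one third of the Brillouin frequency.

---

The acoustic peak in the dynamical structure factor $S(Q,\omega)$ of a disordered solid is broadened even in the harmonic approximation. Montagna *et al.* [1] attributed the $Q^2$ broadening seen in glasses to fluctuations of the local elastic constant. For a chain with a flat distribution of springs they derived a $Q^2$ width from a model eigenvector, and added a numerically determined localization term. They regarded distortions of the sinusoidal waveform as a minor effect on the low-frequency tail.

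For chains with finite variance, the $Q^2$ attenuation and its equal division between dephasing and localization are known from perturbative and diffusion approximations [2,3]. For broad distributions of weak springs, the density of states and the localization length are known [4,5], and transfer-matrix methods treat power laws with infinite mean compliance [6]. To our knowledge, these works give neither the line shape for a general distribution nor necessary and sufficient conditions for a sharp line or a $Q^2$ law.

In this Letter we settle these questions, and find a new feature in the tail. The averaged transfer operator that we use goes back to Refs. [7]. The main technical step is to control it without any moment or smoothness assumption.

We take unit masses at the integers. The spring $K_n$ joins $n$ to $n+1$, and the compliances $\xi_n=1/K_n\in(0,\infty)$ are independent copies of a nonconstant variable $\xi$. Since $\sum\xi_n=\infty$, the dynamical matrix $H$ is in the limit-point case at both ends [8]. Put $G_z=(H-z)^{-1}$.

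Let $\mu_Q(d\omega)$ be the averaged frequency distribution of the normalized plane wave $e^{iQn}$ on $N\to\infty$ sites. It is the function $E(Q,\omega)d\omega$ of Ref. [1], so that $S=k_BTQ^2E/\omega^2$. It is determined by
$$
g(Q,z)=\int\frac{\mu_Q(d\omega)}{\omega^2-z}=\sum_n e^{-iQn}\,\mathbb E G_z(n,0). \tag{1}
$$
The limit exists because, for $z<0$, $G_z\ge0$ and $\sum_nG_z(n,0)\le1/|z|$. It has mass one because $|z|g\ge2|z|\mathbb EG_z(0,0)-1\to1$ as $z\to-\infty$.

For $b>0$ define
$$
u=\frac{\xi}{b},\qquad t=\frac1{1-iu},\qquad Q(b)=\mathbb E\frac{2u}{1+u^2},\qquad R(b)=\mathbb E\frac{u^2}{1+u^2}.
$$
Given a small $Q$, let $b$ be the largest solution of $Q(b)=Q$. Then $b\to\infty$ as $Q\to0$. Put
$$
\Omega=\sqrt{2Q/b},\qquad \Gamma=\mathbb E|t-\mathbb Et|^2=R-R^2-Q^2/4,\qquad \varepsilon=\Gamma/Q. \tag{2}
$$
Here $t$ is the amplitude transmitted by one spring inserted in a uniform string that carries wave number $Q$ at frequency $\Omega$. We call the line *sharp* if $\omega/\omega_Q\to1$ in $\mu_Q$-probability for some choice of centers $\omega_Q>0$. Our results are the following.

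**A.** *Let $Q\to0$ along any sequence. The line is sharp if and only if $\varepsilon\to0$. In that case the distribution of $x=(\omega-\Omega)/(\varepsilon\Omega)$ under $\mu_Q$ converges weakly to $dx/[\pi(1+x^2)]$.*

Thus $\varepsilon$ is the relative half width, and $\Gamma$ is the half width in wave-number units.

**B.** *Write $\bar\xi=\mathbb E\xi$.*

*i) The line is sharp in the full limit $Q\to0$ if and only if*
$$
\frac{s\,\mathbb P(\xi>s)}{\mathbb E[\xi;\ \xi\le s]}\to0\qquad(s\to\infty). \tag{3}
$$

*ii) If $\mathbb E\xi^2<\infty$, then $\Gamma/Q^2\to\kappa={\rm Var}\,\xi/(4\bar\xi^{\,2})$. If $\mathbb E\xi^2=\infty$, the relative width is not $O(Q)$ along any sequence.*

*iii) Suppose $\mathbb P(K<k)\sim ck^\alpha$ as $k\to0$. For $\alpha<1$ condition (3) fails. For $1\le\alpha\le2$ the line is Lorentzian, with*
$$
\Gamma\sim
\begin{cases}
\dfrac{\pi Q}{4\ln(1/Q)},&\alpha=1,\\[2mm]
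\dfrac{c\,\pi\alpha/2}{\sin(\pi\alpha/2)}\left(\dfrac{Q}{2\bar\xi}\right)^{\alpha},&1<\alpha<2,\\[2mm]
\dfrac{c\,Q^2\ln(1/Q)}{2\bar\xi^{\,2}},&\alpha=2.
\end{cases} \tag{4}
$$

*iv) Let $\gamma$ be the Lyapunov exponent (inverse localization length) at frequency $\Omega$. Then $\Gamma/\gamma\to\alpha$ in the cases (4), and $\Gamma/\gamma\to2$ for finite variance.*

**C.** *Suppose $\xi$ is bounded, and define $x$ as in A. The distribution of $x$ under $\mu_{3Q}$, multiplied by $\varepsilon^{-2}$, converges vaguely to*
$$
\frac9{16\pi}\left[1-\frac17\,\frac1{1+(3x/7)^2}\right]dx. \tag{5}
$$

Statement C concerns frequencies near one third of the Brillouin frequency of the wave number $3Q$. It covers the flat distributions of Ref. [1] with $\Delta K<K$.

We begin with an elementary fact:
$$
\frac{Q^2}{4R}\to\frac{\bar\xi^{\,2}}{\mathbb E\xi^2}<1, \tag{6}
$$
where the limit is read as zero if $\mathbb E\xi^2=\infty$. For finite variance this is dominated convergence. Otherwise $b^2R\to\infty$, while the Schwarz inequality gives $Q/2\le s/b+[R\,\mathbb P(\xi>s)]^{1/2}$ for every $s$. Hence $Q^2=O(R)$, and $R$ and $\Gamma$ are always of the same order.

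Assume now that $\varepsilon\to0$. Fix $y$ with ${\rm Im}\,y>0$, and set
$$
\tau=\sqrt{1+2\varepsilon y},\qquad z=\tau^2\Omega^2,\qquad \eta=Q\,{\rm Im}\,\tau\sim\Gamma\,{\rm Im}\,y.
$$
Constants below may depend on $y$ and on the law of $\xi$.

Let us first express $g$ through a transfer operator. In terms of the displacement $x_n$ and the scaled stress $p_n=bK_n(x_{n+1}-x_n)/2\tau$, the equation $Hx=zx$ reads
$$
x_{n+1}-x_n=2\tau u_np_n,\qquad p_n-p_{n-1}=-\tau Qx_n.
$$
For the solution that is square summable at $+\infty$, put $V_n=p_n/x_n+\tau Q/2$ and $W=V_{n+1}+\tau Q/2$. Then
$$
V_n=\Phi_n(V_{n+1})=\frac{W}{1-2\tau u_nW}+\frac{\tau Q}2,\qquad \frac{x_{n+1}}{x_n}=\frac1{1-2\tau u_nW}. \tag{7}
$$
Each $\Phi_n$ maps the upper half plane into $\{{\rm Im}\,V\ge\eta/2\}$. By the limit-point property, $V_0=\lim_j\Phi_0\circ\dots\circ\Phi_{j-1}(V)$ whenever ${\rm Im}\,V>0$ and ${\rm Im}\,\tau(V+\tau Q/2)>0$. The left half chain gives an independent copy $V^-$ of $V_0$, and
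$$
G_z(0,0)=-\frac{b}{2\tau(V_0+V^-)}.
$$

On $L^2(0,\infty)$ we use the bilinear form $(f,h)=\int fh\,dr$ and the functions $k_V(r)=e^{irV}$, for which $(k_V,k_{V'})=i/(V+V')$. Let $A$ be multiplication by $r$. Let $\mathcal F$ be the Hankel transform with kernel $J_0(2\sqrt{rr'})$, a real unitary involution satisfying $\mathcal Fk_V=(i/V)k_{-1/V}$. Put $B=\mathcal FA\mathcal F$. For ${\rm Im}\,a\ge0$,
$$
e^{iaA}k_V=k_{V+a},\qquad e^{iaB}k_V=\frac{k_{V/(1-aV)}}{1-aV}. \tag{8}
$$
With $D=e^{i\tau QA/2}$, Eqs. (7) and (8) give $De^{2i\tau u_nB}D\,k_{V_{n+1}}=(x_{n+1}/x_n)k_{V_n}$. Since $V^-,u_0,\dots,u_{n-1},V_n$ are independent,
$$
\mathbb EG_z(n,0)=\frac{ib}{2\tau}(\psi,T^{|n|}\psi),\qquad \psi=\mathbb Ek_{V_0},\quad T=D\chi D,\quad \chi=\mathbb Ee^{2i\tau uB}.
$$
The operator $T$ is a contraction and is symmetric for the bilinear form. We show below that $\|T\|<1$.

Write $\mathcal G(\zeta)=(1-\zeta T)^{-1}$. The Stieltjes transform of $X=(\omega^2-\Omega^2)/(2\varepsilon\Omega^2)$ under $\mu_q$ is then
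$$
m_q(y)=2\varepsilon\Omega^2g(q,z)=\frac{2i\Gamma}{\tau}\Big(\psi,\big[\mathcal G(e^{-iq})+\mathcal G(e^{iq})-1\big]\psi\Big). \tag{9}
$$
Since $X=x+\varepsilon x^2/2$, it suffices to prove the limits in A and C for $X$.

We need three estimates: *(a)* the action of $T$ on fixed vectors, *(b)* the behavior of $\Gamma\mathcal G$, and *(c)* the size of $\psi$.

*(a)* Use the orthonormal Laguerre functions $e_n=\sqrt2e^{-r}L_n(2r)$, and write $f_n=(e_n,f)$. They satisfy
$$
Be_n=(n+\tfrac12)e_n+\tfrac n2e_{n-1}+\tfrac{n+1}2e_{n+1},\qquad (A+B)e_n=(2n+1)e_n,
$$
$$
(e_n,k_V)=\frac{w^n(1-w)}{\sqrt2},\qquad w=\frac{V-i}{V+i}. \tag{10}
$$
For all $u,\beta\ge0$,
$$
\left|e^{2i\tau u\beta}-1-\frac{2i\tau\beta u}{1+u^2}\right|\le C(1+\beta^2)\frac{u^2}{1+u^2}.
$$
Therefore, in norm and for each fixed $n$,
$$
Te_n=[1+i\tau Q(2n+1)]e_n+O(R). \tag{11}
$$

We need $\lambda=(e_0,Te_0)$ more precisely. With $\rho=\tau(1-i\tau Q/2)$, Eq. (8) gives $\lambda=(1-i\tau Q/2)^{-1}\,\mathbb E(1-i\rho u)^{-1}$. Moreover
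$$
\frac1{1-i\rho u}=1+\frac{i\rho u}{1+u^2}-\frac{u^2}{1+u^2}\left[1+\frac{\rho^2-1}{1-i\rho u}\right].
$$
The bracket tends to one uniformly in $u$. Averaging and taking logarithms, we get
$$
\ln\lambda=i\tau Q+Q^2/4-R+o(R)=i\tau Q-\Gamma+o(\Gamma). \tag{12}
$$

*(b)* Let $\Pi_L$ and $\Pi'_L$ be the spectral projections of $A$ and $B$ on $[0,L]$. Since $|J_0|\le1$, the product $\Pi_L\Pi_L'$ has Hilbert–Schmidt norm at most $L$.

Suppose $L\,{\rm Im}\,\tau\le1$. On the range of $1-\Pi_L$ we have $|D|^2\le e^{-\eta L}\le1-\eta L/2$. On the range of $1-\Pi_L'$ we have
$$
|\chi|\le\mathbb E\exp\!\left[-L\,{\rm Im}\,\tau\,\frac{2u}{1+u^2}\right]\le1-\frac{\eta L}2.
$$
Consequently
$$
\|(1-\Pi_L)f\|^2+\|(1-\Pi'_L)Df\|^2\le\frac2{\eta L}\big(\|f\|^2-\|Tf\|^2\big).
$$
Also $\|f-Df\|\le CQL\|f\|+2\|(1-\Pi_L)f\|$. Combining these,
$$
\|f-\Pi_L\Pi'_Lf\|\le C\left[\frac{\|f\|^2-\|Tf\|^2}{\eta L}\right]^{1/2}+CQL\|f\|, \tag{13}
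$$
with $C$ independent of $L$. Taking $L=1/2$ shows that $\|T\|\le1-c'\Gamma$ for some $c'>0$.

Now fix an odd integer $\ell$, and let $\zeta=e^{-i\ell Q}$. Let $f=\Gamma\mathcal G(\zeta)\varphi$, where $\varphi$ may depend on $Q$ but is bounded in norm. Then $f$ is bounded, and $\|f\|^2-\|Tf\|^2\le2\Gamma\|f\|\|\varphi\|$. Eq. (13) with $L$ large shows that the sequence of vectors $f$ is relatively compact.

Pairing $f-\zeta Tf=\Gamma\varphi$ with $e_n$ and using (11) gives $Q[2n+1-\ell+o(1)]f_n=O(R)$. Thus $f_n\to0$ unless $\ell=2n+1$. By compactness, $f\to0$ in norm if $\ell<0$, and $f-f_ne_n\to0$ in norm if $\ell=2n+1$.

In the latter case the part of $Te_n$ orthogonal to $e_n$ has norm $O(R)$, so its pairing with $f$ is $o(R)$. Hence $[1-\zeta(e_n,Te_n)]f_n=\Gamma\varphi_n+o(\Gamma)$. If $\ln(e_n,Te_n)=i\ell\tau Q-d_n\Gamma+o(\Gamma)$ with $d_n>0$, we conclude that
$$
\Gamma\mathcal G(e^{-i\ell Q})\varphi=\frac{\varphi_n}{d_n-i\ell y}\,e_n+o(1),\qquad \Gamma\mathcal G(e^{i\ell Q})\varphi=o(1). \tag{14}
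$$
By (12), this applies to $n=0$ with $d_0=1$.

*(c)* For a complex measure $\nu$ with compact support in the upper half plane, put $\hat\nu=\int k_V\,d\nu(V)$. If its total mass is zero, define
$$
I(\nu)=\int_0^\infty|\hat\nu(r)|^2\frac{dr}r=-\iint\ln[-i(V-\bar V')]\,d\nu(V)\,d\bar\nu(V').
$$
Under $V\mapsto-1/V$ the kernel changes by a function of $V$ plus a function of $V'$, so $I$ is invariant. A translation by $a$ with ${\rm Im}\,a\ge0$ multiplies $\hat\nu$ by $e^{iar}$ and cannot increase $I$.

The map $\Phi$ is composed of these operations. Its final translation lowers $I$ by at least $\eta\|\widehat{\Phi_*\nu}\|^2$, because $e^{\eta r}-1\ge\eta r$. The averaged push-forward $M\nu=\mathbb E\Phi_*\nu$ is again compactly supported, and convexity gives
$$
I(M\nu)+\eta\|\widehat{M\nu}\|^2\le I(\nu).
$$

Take a trial measure $\nu_*$ of mass one supported in $|w|\le1/2$. Put
$$
\sigma=M\nu_*-\nu_*,\qquad h_j=M^j\nu_*-\nu_*,\qquad Y_j=\|\widehat{Mh_j}\|.
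$$
Since $h_{j+1}=Mh_j+\sigma$,
$$
I(h_{j+1})\le I(h_j)-\eta Y_j^2+2Y_j\|\hat\sigma/r\|+\|\hat\sigma\|\,\|\hat\sigma/r\|.
$$
As $I\ge0$, it follows that $\liminf Y_j\le C(\|\hat\sigma/r\|/\eta+\|\hat\sigma\|)$. The limit-point property gives $\widehat{M^j\nu_*}\to\psi$ pointwise, so by Fatou's lemma
$$
\|\psi-\hat\nu_*\|\le C\big(\|\hat\sigma/r\|/\eta+\|\hat\sigma\|\big). \tag{15}
$$

Choose $\nu_*=\delta_i$ and fix a small $u_0>0$. For $u\le u_0$ we have $\Phi(i)-i=\tau(Q-2u)+O(u^2+Q^2)$, and $\mathbb E[Q-2u;\,u\le u_0]=O(R)$. Both $k_V$ and $(k_V-k_i)/r$ are holomorphic $L^2$-valued functions of $V$. This range of $u$ therefore contributes $O(R)$ to both $\|\hat\sigma\|$ and $\|\hat\sigma/r\|$.

The event $u>u_0$ has probability $O(R)$. On it $\Phi(i)$ is bounded, so $\|(k_{\Phi(i)}-k_i)/r\|\le C$, and $\|k_{\Phi(i)}\|\le\eta^{-1/2}$. Thus $\|\hat\sigma/r\|=O(R)$ and $\|\hat\sigma\|=O(\sqrt R)$. By (15), $\|\psi\|=O(1)$.

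In the variable $w$, the maps $V\mapsto V+a$ and $V\mapsto V/(1-aV)$ are the flows of
$$
\mathcal A=\frac{(1-w)^2}{2i}\partial_w,\qquad \mathcal B=-\frac{(1+w)^2}{2i}\partial_w,\qquad\text{with}\quad \mathcal A+\mathcal B=2iw\partial_w.
$$
Splitting again at $u_0$, one step changes $w^n$ on average by $2in\tau Qw^n+O(R)$, uniformly on $|w|\le1$. The law of $V_0$ is stationary, so under that law
$$
\mathbb Ew^n=O(\varepsilon)\qquad\text{for each }n\ge1. \tag{16}
$$
By (10), $\psi_0\to1/\sqrt2$.

Inserting these estimates in (9) and (14) gives
$$
m_Q(y)\to\frac{i}{1-iy}=-\frac1{y+i}.
$$
This is the Stieltjes transform of the unit Lorentzian, which proves the direct part of A.

For the converse, suppose the line is sharp with centers $\omega_Q$. Put $b'=2Q/\omega_Q^2$ and $u'_n=\xi_n/b'$, and let
$$
x_n=2\omega_Q^2\sum_jG_{-\omega_Q^2}(n,j)\cos Qj.
$$
Stationarity, Eq. (1) and its $z$ derivative give
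$$
\mathbb E|x_n-\cos Qn|^2\le\int\left(\frac{2\omega_Q^2}{\omega^2+\omega_Q^2}-1\right)^2\mu_Q(d\omega)\to0.
$$
The stress $p_n=b'K_n(x_{n+1}-x_n)/2$ obeys $p_n-p_{n-1}=Q(x_n-2\cos Qn)$. Hence $p_n=p_0-\sin Qn+o(1)$ in probability, uniformly for $|Qn|\le2$.

Fix a small $\delta>0$. If $p_0\ge\delta$, then $p_n>0$ for $0\le Qn\le\delta/2$, up to an event of vanishing probability. Then $x_n$ increases on that interval, although its end values approach $1$ and $\cos(\delta/2)$. The case $p_0\le-\delta$ is excluded in the same way on $-\delta/2\le Qn\le0$. So $p_0\to0$ in probability.

Summing $x_{n+1}-x_n=2u'_np_n$, we obtain for $1\le\theta<\theta'\le2$
$$
\cos\theta-\cos\theta'+o(1)=\sum_{\theta\le Qn<\theta'}2u'_n\,[\sin Qn+o(1)].
$$
All terms are positive, so a fine partition of $[1,2]$ yields
$$
\sum_{1\le Qn<2}2u_n'\to1\quad\text{in probability}. \tag{17}
$$

Taking Laplace transforms gives $\mathbb E(1-e^{-2\beta u'})/Q\to\beta$ for every $\beta>0$. The cases $\beta=1,2$ imply $\mathbb E(1-e^{-2u'})^2=o(Q)$. Hence $R(b')=o(Q)$ and $Q(b')\sim Q$. The elementary inequality $Q(b'/2)\ge2Q(b')-3R(b')$ then forces $b\ge b'/2$. Thus $R(b)\le4R(b')=o(Q)$, and A is proved.

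We turn to B. By Feller's theorem [9], condition (3) is equivalent to the existence of constants $a_N$ such that $(\xi_1+\dots+\xi_N)/a_N\to1$ in probability. Eq. (17) with $Q=1/N$ therefore shows that (3) is necessary. Conversely, for $0<\delta<1$,
$$
R\le\delta Q/2+\mathbb P(\xi>\delta b),\qquad Q\ge\mathbb E[\xi;\,\xi\le b]/b.
$$
So (3) implies $R=o(Q)$, which proves *i)*.

By (2) and (6), $\Gamma/Q^2$ tends to $\kappa$ for finite variance and to infinity otherwise. A line of relative width $O(Q)$, meaning that $(\omega/\omega_Q-1)/Q$ is tight, is sharp and has $\varepsilon=O(Q)$ by A. This proves *ii)*.

For *iii)*, the ratio in (3) tends to $(1-\alpha)/\alpha$ if $\alpha<1$, and to zero if $\alpha\ge1$. For $1\le\alpha\le2$, Eq. (6) gives $\Gamma\sim R$, where
$$
R=\int_0^\infty\mathbb P(\xi>bv)\frac{2v\,dv}{(1+v^2)^2}\sim
\begin{cases}
cb^{-\alpha}\dfrac{\pi\alpha/2}{\sin(\pi\alpha/2)},&\alpha<2,\\[2mm]
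2cb^{-2}\ln b,&\alpha=2.
\end{cases}
$$
Finally $bQ\to2\bar\xi$ for $\alpha>1$, and $bQ\sim2c\ln b$ for $\alpha=1$. This gives (4).

To compare the width with localization, set $\tau=1$, so that $|w|=1$. Furstenberg's formula [10] expresses $\gamma$ as the mean logarithmic growth per step under a stationary law of the direction. For a mass followed by a spring it reads
$$
\gamma=\mathbb E\ln|1-\tfrac{i}{2}Q(1-w)|+\mathbb E\ln|1-iu(1+w')|.
$$
Here $w'=w+Q(1-w)^2/2i+O(Q^2)$ is independent of $u$. The proof of (16) applies, so $w$ and $w'$ become uniform on the circle.

The first term equals $-(Q/2)\mathbb E\,{\rm Im}\,w+Q^2/8+o(Q^2)$. From the second we separate $\mathbb E[u\,{\rm Im}\,w'/(1+u^2)]=(Q/2)\mathbb E\,{\rm Im}\,w'$. These contributions add up to $-Q^2/8+o(Q^2)$.

The remaining integrand has circular mean $\frac12\ln(1+u^2)$. After division by $u^2/(1+u^2)$ it is continuous on $[0,U]\times\{|w'|=1\}$, so on $u\le U$ it may be replaced by that mean with error $o(R)$. On $u>U\ge1$ it is bounded by $C\ln(1+2u)$. Under the hypotheses of *iv)*, $\limsup_{Q\to0}\mathbb E[\ln(1+2u);u>U]/R$ vanishes as $U\to\infty$. Therefore
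$$
\gamma=\tfrac12\mathbb E\ln(1+u^2)-Q^2/8+o(R),
$$
which is the familiar independent-scatterer expression [5]. It is asymptotic to $\Gamma/2$ for finite variance. For power tails, the first term is $\int\mathbb P(\xi>bv)\,v\,dv/(1+v^2)\sim R/\alpha$. This proves *iv)*.

It remains to prove C. Now $u=O(Q)$, $\varepsilon\sim\kappa Q$, $2\mathbb Eu=Q+O(Q^3)$ and ${\rm Var}\,u=\Gamma+O(Q^4)$. On each fixed $e_n$, Taylor expansion gives
$$
T=e^{i\tau Q(A+B)}-2\Gamma B^2+O(Q^3).
$$
Since $\|Be_1\|^2=7/2$ and $(Be_1,Be_0)=1$, we have
$$
d_1=7,\qquad (e_1,Te_0)=-2\Gamma+O(Q^3). \tag{18}
$$
In the same way, for holomorphic $F(w)$,
$$
\mathbb EF\circ\Phi-F=2i\tau Qw\partial_wF-2\tau^2Q^2(w\partial_w)^2F+2\Gamma\mathcal B^2F+O(Q^3), \tag{19}
$$
and $\mathcal B^2F(0)=-F'(0)/2-F''(0)/4$. Taking $F=w$ and $F=w^2$, and using stationarity and (16), we find
$$
\mathbb Ew=-i\varepsilon/2+O(\varepsilon^2),\qquad \mathbb Ew^2=-i\varepsilon/4+O(\varepsilon^2).
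$$
By (10),
$$
\sqrt2\,\psi_0=1+i\varepsilon/2+O(\varepsilon^2),\qquad \sqrt2\,\psi_1=-i\varepsilon/4+O(\varepsilon^2). \tag{20}
$$

We also need a norm bound. Let $\nu_*$ have density $1-i\varepsilon/(2w)-i\varepsilon/(4w^2)$ with respect to the uniform law on $|w|=1/2$. Then
$$
\int F\,d\nu_*=F(0)-\frac{i\varepsilon}2F'(0)-\frac{i\varepsilon}8F''(0).
$$
The terms of order $\Gamma$ cancel when (19) is integrated against $\nu_*$. Applying this to $F=k_V$ and $F=(k_V-k_i)/r$ gives $\|\hat\sigma\|+\|\hat\sigma/r\|=O(Q^3)$. By (15), $\psi=\psi_0e_0+\psi'$ with $\psi'\perp e_0$ and $\|\psi'\|=O(\varepsilon)$.

Write $Te_0=\lambda e_0+v$. For $\zeta=e^{\pm3iQ}$ put $\varphi=\psi'+\zeta\psi_0v/(1-\zeta\lambda)$, so that $\varphi\perp e_0$ and $\|\varphi\|=O(\varepsilon)$. Then $\mathcal G\psi=\psi_0e_0/(1-\zeta\lambda)+\mathcal G\varphi$, and symmetry gives the exact identity
$$
(\psi,\mathcal G\psi)=\frac{\psi_0^2}{1-\zeta\lambda}+(\varphi,\mathcal G\varphi). \tag{21}
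$$
For $\zeta=e^{-3iQ}$ we have $1-\zeta\lambda\sim2iQ$, so (18) and (20) give $\varphi_1\sim3i\varepsilon/(4\sqrt2)$. Apply (14) to $\varphi/\varepsilon$ and use $\varepsilon^2/\Gamma\to\kappa$. The last term of (21) tends to $-(9\kappa/32)/(7-3iy)$ for $\zeta=e^{-3iQ}$, and to zero for $\zeta=e^{3iQ}$.

For the other terms, write $\lambda=e^{i\vartheta}$ with $\vartheta=\tau Q+i\Gamma+o(\Gamma)$. Using $(\psi,\psi)=\psi_0^2+O(\varepsilon^2)$, their contribution to $m_{3Q}/(2i\Gamma)$ is
$$
\frac{\psi_0^2}{\tau}\,\frac{-2i\vartheta}{9Q^2-\vartheta^2}+o(1)=-\frac i{8Q}+\frac{\kappa(9-iy)}{32}+o(1).
$$
Altogether,
$$
\varepsilon^{-2}\,{\rm Im}\,m_{3Q}(y)\to\frac9{16}\left[1-{\rm Re}\frac1{7-3iy}\right]+\frac{{\rm Im}\,y}{16}.
$$
By uniqueness of the Herglotz representation, the measures converge vaguely to (5). The term linear in ${\rm Im}\,y$ represents mass at infinity. It is exactly the contribution of the main peak, which sits at $X\simeq4/\varepsilon$. This proves C.

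These results can be compared with Ref. [1]. For its flat distribution with $\delta=\Delta K/K<1$,
$$
\kappa=\frac14\left[\frac{\delta^2}{(1-\delta^2)\,{\rm artanh}^2\delta}-1\right].
$$
At $\delta=0.6$ this is $0.0427$, whereas the wavelength-fluctuation estimate of Ref. [1] is $\delta^2/16=0.0225$. This accounts for the factor of about two reported there, with no numerical input. At the end of that family, $\delta=1$, we have $\alpha=1$. The $Q^2$ law then fails, but the line remains Lorentzian, with relative half width $\pi/[4\ln(1/Q)]$.

The results extend to a three-dimensional lattice in which the springs along each axis depend only on the coordinate along that axis. Take three independent sequences with the same law and finite variance. The dynamical matrix is a sum of three commuting chain operators, so $\omega^2$ is a sum of three independent variables described by A. Lorentzians are stable under convolution. For a fixed unit direction $\mathbf n$ with nonzero components, the line is therefore Lorentzian with relative half width $\kappa Q\sum_j|n_j|^3$, which is a $Q^2$ broadening. This example relies on correlations across whole planes. We prove nothing about three-dimensional solids with short-range disorder, where Rayleigh's $Q^4$ law is expected at small $Q$ [11].

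In conclusion, every sharp long-wavelength Brillouin line of a chain with independent springs is Lorentzian, with the center and width given by Eq. (2). The $Q^2$ law holds precisely when the compliance has finite variance. For power-law tails with $1\le\alpha\le2$, localization accounts for the fraction $1/\alpha$ of the width. For springs bounded away from zero, the third harmonic of the modes produces a dip in the tail whose relative depth, $1/7$, is independent of the disorder.

**References**

[1] M. Montagna, G. Ruocco, G. Viliani, R. Di Leonardo, R. Dusi, G. Monaco, M. Sampoli and T. Scopigno, arXiv:cond-mat/9809308.

[2] Phys. Rev. B **10**, 2315 (1974), doi:10.1103/PhysRevB.10.2315.

[3] P. J. H. Denteneer and M. H. Ernst, Phys. Rev. B **29**, 1755 (1984); J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

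[4] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); T. A. L. Ziman, Phys. Rev. Lett. **49**, 337 (1982); B. Ash *et al.*, arXiv:1908.04314.

[5] T. Bienaimé and C. Texier, arXiv:0807.0772; M. Bernard and C. Texier, arXiv:2506.18693.

[6] M. J. Stephen and R. Kariotis, Phys. Rev. B **26**, 2917 (1982); J. van Polen and H. van Beijeren, Physica A **170**, 247 (1991).

[7] B. I. Halperin, Phys. Rev. **139**, A104 (1965); Th. M. Nieuwenhuizen, Physica A **125**, 197 (1984); M. Campanino and A. Klein, Commun. Math. Phys. **104**, 227 (1986).

[8] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 2.

[9] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. VII.7.

[10] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983). The formula holds for independent, identically distributed unimodular matrices whose logarithmic norm is integrable.

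[11] V. Martín-Mayor, G. Parisi and P. Verrocchio, arXiv:cond-mat/9911462; E. Lerner, arXiv:2607.11395.
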